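\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\runin}[1]{\medskip \noindent {\bf \boldmath #1}\ \nopagebreak[4]}
\newcommand{\qed}{\nopagebreak[4]\hspace{.2cm} $\square$ \pagebreak[2]\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dfc}{def}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Tbar}{\overline{\Teich}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\cangle}{\overline{\angle}}

\begin{document}

\title{{\bf Angle defect and hyperbolicity of Teichm\"uller space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a surface of genus $g$ with $n$ boundary components. We give a
short proof of the theorem of Brock and Farb that the Weil-Petersson metric
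on $\Teich(S)$ is Gromov-hyperbolic exactly when $3g-3+n\le 2$. By the
pigeonhole principle, a CAT(0) space that is not hyperbolic contains triangles
of definite size and shape whose angle sums tend to $\pi$. In the
Weil-Petersson completion such triangles can be made to converge inside one
stratum, and when $3g-3+n\le 2$ no stratum can contain the limit.
\end{abstract}

\section{Introduction}

Every sectional curvature of the Weil-Petersson metric on Teichm\"uller space
$\Teich(S)$ is negative. Once the complex dimension exceeds one, however, the
curvatures come arbitrarily close to zero \cite{Huang}, and so they do not
decide whether large triangles are thin. That question was settled by Brock
and Farb \cite[Thm.~1.1]{BF}. In this paper we give a simpler proof of their
theorem.

\begin{theorem}[Brock-Farb]
\label{theorem:main}
For a compact surface $S$ of genus $g$ with $n$ boundary components, put
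$d(S)=3g-3+n$. The Weil-Petersson metric on $\Teich(S)$ is Gromov-hyperbolic
if $d(S)\le 2$, and is not Gromov-hyperbolic if $d(S)\ge 3$.
\end{theorem}

The threshold can be seen in the metric completion of $\Teich(S)$. This is a
CAT(0) space divided into strata, each a product of Teichm\"uller spaces, and
$d(S)\le 2$ is the condition that no stratum has two nontrivial factors. A
stratum with two such factors contains large Euclidean squares. The content of
the theorem is that nothing else obstructs hyperbolicity. If the completion
were locally compact this would follow from the flat plane theorem
\cite[III.H.1.5]{BH}, but it is not.

\runin{Earlier proofs.}
The argument of \cite{BF} passes to the pants graph by Brock's quasi-isometry
\cite{Brock}, and then uses the work of Masur and Minsky on the curve complex
\cite{MMI,MMII} together with relative hyperbolicity. Behrstock's proof
\cite{Behrstock}, and the later treatments by hierarchical hyperbolicity (see
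\cite{Vokes}), also rest on the Masur-Minsky theory.

Wolpert, at Brock's suggestion, used the product strata to recover the case
$d(S)\ge 3$ \cite{Wolpert:completion}; our argument in that case is his. For
$d(S)=2$, the most direct proof we know, and the one closest to ours, is due to
Aramayona \cite{Aramayona}. Assuming that hyperbolicity fails, he takes the
almost Euclidean grids from Bowditch's proof of the flat plane theorem
\cite{Bowditch} and extends them to almost isometric embeddings of a disk. He
then follows these disks into a stratum by a case analysis, which uses
Wolpert's expansion of the distance to a stratum, the separation between
strata, and projections onto their closures.

\runin{Three points in place of a disk.}
We keep Aramayona's strategy, which is to find something almost flat and trap
it in a negatively curved stratum. The simplification is that the object to be
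trapped need only be a triple of points. We measure the flatness of a triple by
its {\em defect}, the amount by which its angle sum falls short of $\pi$.

Defect is superadditive under cutting and is never more than $\pi$. Thus a fat
triangle cut into many pieces has a piece of small defect. This observation
replaces both the grids and their extension to disks. Moreover, small defect is
inherited by the corners of a triangle, and it passes to the limit as soon as
the three vertices converge. As a result one compactness argument handles all
strata at once, with no estimates near the strata and no projections.

From Teichm\"uller theory we use only the standard description of the
completion recalled in Theorem~\ref{theorem:wp}. That description is valid for
every $S$, on both sides of the threshold, and it is also the starting point of
\cite{Aramayona}. The rest is elementary CAT(0) geometry. In particular we use
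neither the curve complex nor any form of the flat plane theorem.

\runin{Remark.}
The superadditivity of defect goes back to Alexandrov, and the use of a bound
on total curvature to obtain visibility properties appears in the work of
Eberlein and O'Neill \cite{EO}. The first step in the proof of
Lemma~\ref{lemma:existence} is the usual one relating visibility to thin
triangles \cite[III.H.1.4]{BH}. Bowditch's construction \cite{Bowditch} also
applies the pigeonhole principle to a fan of geodesics, with distances in place
of defects.

\runin{Plan of the paper.}
Section~\ref{section:prelims} states the results we quote.
Section~\ref{section:high} treats the case $d(S)\ge 3$. In
Section~\ref{section:low} we prove a hyperbolicity criterion for stratified
CAT(0) spaces (Theorem~\ref{theorem:criterion}) and apply it when $d(S)\le 2$.
We end with a question.

\section{Preliminaries}
\label{section:prelims}

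\subsection{CAT(0) spaces}
\label{subsection:cat}

We write $|xy|$ for the distance between two points. In a CAT(0) space $X$
there is a unique geodesic $[x,y]$ from $x$ to $y$, and it varies continuously
with its endpoints \cite[II.1.4]{BH}. We therefore identify a triangle with its
triple of vertices. A triangle is {\em nondegenerate} if its side lengths
satisfy the three strict triangle inequalities. The space $X$ is
{\em Gromov-hyperbolic} if for some $\delta$ all triangles are
{\em $\delta$-thin}, meaning that each point of a side is within $\delta$ of
one of the other two sides.

For $y,z\ne x$, let $\angle_x(y,z)$ be the Alexandrov angle between $[x,y]$ and
$[x,z]$. Let $\cangle_x(y,z)$ be the corresponding angle in the Euclidean
triangle with the same side lengths. We use the following textbook facts.

\begin{enumerate}
\item[(A1)] Angles at a point satisfy the triangle inequality. In particular,
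if $w$ is interior to $[y,z]$ and $x\ne w$, then
$\angle_w(y,x)+\angle_w(x,z)\ge\pi$ \cite[I.1.13--14]{BH}.

\item[(A2)] If $y'\in[x,y]$ and $z'\in[x,z]$ are different from $x$, then
\cite[II.1.7]{BH}
$$\angle_x(y,z)\le\cangle_x(y',z')\le\cangle_x(y,z).$$

\item[(A3)] The angle $\angle_x(y,z)$ is an upper semicontinuous function of
$(x,y,z)$ \cite[II.3.3]{BH}.

\item[(A4)] In a CAT($\kappa$) space with $\kappa<0$, the angles of a triangle
are at most those of its comparison triangle in the plane of curvature $\kappa$
\cite[II.1.7]{BH}. Hence a nondegenerate triangle has angle sum less than
$\pi$.

\item[(A5)] In a Riemannian manifold of negative sectional curvature, each
point has a compact neighborhood that is CAT($\kappa$) for some $\kappa<0$,
namely a small closed ball \cite[II.1A.6]{BH}.

\item[(A6)] The isometry group of a bounded, complete CAT(0) space fixes a
point \cite[II.2.7--8]{BH}.
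\end{enumerate}

\subsection{Teichm\"uller space and its completion}

Surfaces are compact, connected and orientable, with negative Euler
characteristic. The points of $\Teich(S)$ are the marked, complete, finite-area
hyperbolic structures on the interior of $S$, and we always use the
Weil-Petersson metric. If $d(S)=0$ then $\Teich(S)$ is a point. The mapping
class group $\Mod(S)$ acts on $\Teich(S)$ by isometries with finite
stabilizers.

A {\em multicurve} $\sigma$ is a possibly empty set of isotopy classes of
disjoint, essential, non-peripheral simple closed curves. If cutting $S$ along
$\sigma$ produces the surfaces $R_1,\ldots,R_l$, then
\begin{equation}
\label{eq:count}
d(R_1)+\cdots+d(R_l)=d(S)-|\sigma|.
\end{equation}
The {\em stratum} $\calS(\sigma)$ is the space of marked hyperbolic structures
with a node at each curve of $\sigma$ and no other nodes. Thus
$\calS(\varnothing)=\Teich(S)$. Write $\Tbar(S)$ for the metric completion of
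$\Teich(S)$. All of the following can be found in \cite{Wolpert:completion};
see in particular Sections~1 and~2 and Theorems~13 and~14 there.

\begin{theorem}
\label{theorem:wp}
For every $S$ the following hold.
\begin{enumerate}
\item $\Teich(S)$ has negative sectional curvature
{\rm \cite{Tromba,Wolpert:curvature}} and is a geodesic space
{\rm \cite{Wolpert:Nielsen}}. Its completion $\Tbar(S)$ is CAT(0)
{\rm \cite{Yamada,DW}}.

\item $\Tbar(S)$ is the augmented Teichm\"uller space, that is, the disjoint
union of the strata {\rm \cite{Masur}}. Each point of $\calS(\sigma)$ has a
neighborhood that meets only strata $\calS(\tau)$ with $\tau\subseteq\sigma$.

\item With the distance restricted from $\Tbar(S)$, the stratum $\calS(\sigma)$
is isometric to the Riemannian product $\Teich(R_1)\times\cdots\times\Teich(R_l)$
{\rm \cite{Masur,Yamada}}.

\item Each $f\in\Mod(S)$ extends to an isometry of $\Tbar(S)$ carrying
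$\calS(\sigma)$ to $\calS(f\sigma)$, and the quotient $\Tbar(S)/\Mod(S)$ is
compact {\rm \cite{Abikoff}}.
\end{enumerate}
\end{theorem}

By (1), the triangles of $\Teich(S)$ are triangles of $\Tbar(S)$, and every
triangle of $\Tbar(S)$ is a uniform limit of them. So $\Teich(S)$ is
Gromov-hyperbolic if and only if $\Tbar(S)$ is.

\section{Euclidean squares in the completion}
\label{section:high}

\begin{theorem}
\label{theorem:high}
If $d(S)\ge 3$, then $\Teich(S)$ is not Gromov-hyperbolic.
\end{theorem}

\runin{Proof:}
We first check that $\Teich(R)$ is unbounded whenever $d(R)\ge 1$. If it were
bounded, then by (A6) the group $\Mod(R)$ would fix a point of some stratum
$\calS(\sigma)$ of $\Tbar(R)$, and so would preserve $\sigma$. Since $\Mod(R)$
is infinite and has finite stabilizers on $\Teich(R)$, the multicurve $\sigma$
contains some curve $\alpha$. But the Dehn twist about a curve crossing
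$\alpha$ carries $\alpha$ to a curve that crosses $\alpha$, and such a curve is
not in $\sigma$.

Now choose a curve $\beta$ on $S$ that cuts off a one-holed torus if $g\ge 1$,
or a four-holed sphere if $g=0$. The two pieces have $d(R_1)=1$ and
$d(R_2)=d(S)-2\ge 1$. By Theorem~\ref{theorem:wp}, the stratum
$\calS(\{\beta\})$ is a product of two unbounded geodesic spaces. Taking the
product of a geodesic segment in each factor, we find arbitrarily large
Euclidean squares isometrically embedded in $\Tbar(S)$. For each $\delta$,
these contain triangles that are not $\delta$-thin.
\qed

\section{Hyperbolicity in low complexity}
\label{section:low}

It remains to prove the following.

\begin{theorem}
\label{theorem:low}
If $d(S)\le 2$, then $\Teich(S)$ is Gromov-hyperbolic.
\end{theorem}

Until the last step, $X$ is an arbitrary CAT(0) space.

\runin{The defect of a triangle.}
For distinct points $x,y,z\in X$, set
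$$\dfc(x,y,z)=\pi-\angle_x(y,z)-\angle_y(z,x)-\angle_z(x,y),$$
and set $\dfc(x,y,z)=0$ if two of the points coincide. The three Euclidean
comparison angles sum to $\pi$, so for distinct points (A2) gives
\begin{equation}
\label{eq:gap}
0\le\cangle_x(y,z)-\angle_x(y,z)\le\dfc(x,y,z)\le\pi.
\end{equation}

\begin{lem}
\label{lemma:cut}
If $w\in[y,z]$, then $\dfc(x,y,w)+\dfc(x,w,z)\le\dfc(x,y,z)$.
\end{lem}

\runin{Proof:}
This is trivial if $w$ is $y$ or $z$, and all three defects vanish if
$x\in[y,z]$. In the remaining case the two pieces have the same angles at $y$
and $z$ as the whole triangle. By (A1), their angles at $x$ add up to at least
$\angle_x(y,z)$, and their angles at $w$ add up to at least $\pi$. Their six
angles therefore total at least $2\pi-\dfc(x,y,z)$.
\qed

If $0<r\le\min(|xy|,|xz|)$, the {\em $r$-corner} of $(x,y,z)$ at $x$ is the
triangle $(x,y',z')$, where $y'\in[x,y]$ and $z'\in[x,z]$ lie at distance $r$
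from $x$. Two applications of Lemma~\ref{lemma:cut} give
\begin{equation}
\label{eq:corner}
\dfc(x,y',z')\le\dfc(x,y',z)\le\dfc(x,y,z).
\end{equation}

\begin{defn}
A sequence of triangles in $X$ is a {\em flat sequence} if the defects tend to
$0$ and the side lengths converge to those of a nondegenerate Euclidean
triangle.
\end{defn}

A flat sequence remains flat if we permute the roles of the three vertices,
pass to a subsequence, or move each term by its own isometry of $X$. The next
lemma shows, in particular, that it remains flat if we pass to small corners.

\begin{lem}
\label{lemma:corner}
Suppose that $\dfc(x_i,y_i,z_i)\to 0$, that
$\cangle_{x_i}(y_i,z_i)\to\theta\in(0,\pi)$, and that
$|x_iy_i|,|x_iz_i|\ge r>0$. Then the $r$-corners $(x_i,y_i',z_i')$ form a flat
sequence.
\end{lem}

\runin{Proof:}
Their defects tend to $0$ by (\ref{eq:corner}). By (\ref{eq:gap}) we have
$\angle_{x_i}(y_i,z_i)\to\theta$, and then (A2) gives
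$\cangle_{x_i}(y_i',z_i')\to\theta$. So the side lengths converge to $r$, $r$
and $2r\sin(\theta/2)$.
\qed

\begin{lem}
\label{lemma:existence}
If $X$ is not Gromov-hyperbolic, then it contains a flat sequence.
\end{lem}

\runin{Proof:}
Fix an integer $N\ge 1$. There are a triangle $(x,x',y)$ and a point
$p\in[x,x']$ at distance more than $N$ from $[x,y]\cup[x',y]$. By (A1) we may
assume, exchanging $x$ and $x'$ if necessary, that $\angle_p(x,y)\ge\pi/2$.

For $w\in[x,y]$, let $a(w)$ be the point of $[p,w]$ at distance $N$ from $p$.
The map $a$ is continuous, and $|a(x)a(y)|\ge\sqrt2\,N>N$ by (A2). We can
therefore choose points $x=w_0,w_1,\ldots,w_N$, in order along $[x,y]$, with
$$|a(w_{j-1})\,a(w_j)|=1\qquad (1\le j\le N).$$
Indeed, once $w_0,\ldots,w_j$ are chosen and $j<N$, we have
$|a(w_j)a(y)|>N-j\ge 1$, and the intermediate value theorem gives
$w_{j+1}\in[w_j,y]$. By (\ref{eq:corner}) and Lemma~\ref{lemma:cut},
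$$\sum_{j=1}^N\dfc\bigl(p,a(w_{j-1}),a(w_j)\bigr)
\le\sum_{j=1}^N\dfc(p,w_{j-1},w_j)\le\dfc(p,x,y)\le\pi.$$
Hence some triangle with side lengths $N,N,1$ has defect at most $\pi/N$.

The comparison angle at a base vertex of this triangle is $\arccos(1/(2N))$,
which tends to $\pi/2$ as $N\to\infty$. By Lemma~\ref{lemma:corner}, the
$1$-corners at these base vertices form a flat sequence.
\qed

\runin{Trapping a flat sequence in a stratum.}
In the following criterion $X$ need not be locally compact, and the curvature
bound need not be uniform. Subsets of $X$ carry the restricted distance.

\begin{theorem}
\label{theorem:criterion}
Let $X$ be a CAT(0) space, let $G$ be a group of isometries with $X/G$ compact,
and let
$$X=X_0\supseteq X_1\supseteq\cdots\supseteq X_m\supseteq X_{m+1}=\varnothing$$
be closed, $G$-invariant subsets. Suppose that for each $k$, every point of
$X_k-X_{k+1}$ has a neighborhood in $X_k$ that is compact and CAT($\kappa$) for
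some $\kappa<0$, which may depend on the point. Then $X$ is Gromov-hyperbolic.
\end{theorem}

\runin{Proof:}
Suppose not, so that flat sequences exist by Lemma~\ref{lemma:existence}. Say
that a sequence of triangles {\em approaches} $X_k$ if the distances from all
three vertices to $X_k$ tend to $0$. Every flat sequence approaches $X_0$, and
none approaches the empty set $X_{m+1}$. Let $k\le m$ be the largest index such
that {\em every} flat sequence approaches $X_k$.

Some flat sequence $(x_i,y_i,z_i)$ fails to approach $X_{k+1}$. After
relabeling the vertices and passing to a subsequence, the distances
$\dist(x_i,X_{k+1})$ are bounded away from $0$. Since $X/G$ is compact, we may
pass to a further subsequence and move each triangle by an element of $G$ so
that $x_i$ converges to a point $x$. Then $x\in X_k-X_{k+1}$. Let $B$ be a
compact CAT($\kappa$) neighborhood of $x$ in $X_k$, with $\kappa<0$. Choose
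$r>0$ smaller than the limiting side lengths, and so small that $B$ contains
all points of $X_k$ within $2r$ of $x$.

By Lemma~\ref{lemma:corner}, the $r$-corners $(x_i,y_i',z_i')$, which are
defined for large $i$, form a flat sequence. By the choice of $k$, this
sequence also approaches $X_k$. Since $|xy_i'|$ and $|xz_i'|$ tend to $r$, it
follows that the distances from $y_i'$ and $z_i'$ to $B$ tend to $0$. As $B$ is
compact, along a subsequence we have $y_i'\to y\in B$ and $z_i'\to z\in B$.

The triangle $(x,y,z)$ is nondegenerate by the definition of a flat sequence,
and by (A3) its angle sum is at least $\pi$. Its sides lie in $B$, because $B$
is a geodesic space and geodesics in $X$ are unique. This contradicts (A4).
\qed

\runin{Proof:} {\em (of Theorem~\ref{theorem:low}).}
Take $X=\Tbar(S)$ and $G=\Mod(S)$, and let $X_k$ be the union of the strata
$\calS(\sigma)$ with $|\sigma|\ge k$. By Theorem~\ref{theorem:wp}, the space
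$X$ is CAT(0), the quotient $X/G$ is compact, and the sets $X_k$ are closed and
$G$-invariant. They are empty for $k>d(S)$.

A point $x\in X_k-X_{k+1}$ lies in a stratum $\calS(\sigma)$ with $|\sigma|=k$.
By Theorem~\ref{theorem:wp}(2), the set $X_k$ coincides with $\calS(\sigma)$
near $x$. If $\sigma$ is empty, this stratum is $\Teich(S)$. Otherwise
(\ref{eq:count}) gives $\sum_j d(R_j)\le d(S)-1\le 1$, so at most one factor
$\Teich(R_j)$ of the stratum is larger than a point. In either case
$\calS(\sigma)$ is a point or is isometric to a Riemannian manifold of negative
sectional curvature. By (A5), the hypothesis of
Theorem~\ref{theorem:criterion} holds at $x$. Thus $\Tbar(S)$ is
Gromov-hyperbolic, and so is $\Teich(S)$.
\qed

Theorems~\ref{theorem:high} and~\ref{theorem:low} together prove
Theorem~\ref{theorem:main}.

\section{A question}

The proof of Lemma~\ref{lemma:existence} is effective. It shows that if every
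triangle with side lengths $N,N,1$ has defect greater than $\pi/N$, then every
triangle is $N$-thin. The compactness argument of
Theorem~\ref{theorem:criterion}, on the other hand, gives no value of $N$.

\begin{quest}
When $d(S)=2$, can one find such an $N$ for $\Tbar(S)$ explicitly, from
estimates on the Weil-Petersson curvature?
\end{quest}

For the corresponding pants graphs, hyperbolicity constants have been computed
by Weber \cite{Weber}.

\end{document}
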